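# Exact adaptive minimax regression in exponential families, with simultaneous pointwise adaptation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct one estimator for equispaced regression in natural exponential families. It knows neither the family nor the smoothness of the regression function. It attains the exact asymptotic minimax risk, constant included, on every Besov ball over which uniformly consistent estimation is possible. It also attains the optimal adaptive rate at a point, with no lower restriction on the local smoothness. This strengthens Theorems 2, 3, 5 and 6 of Brown, Cai and Zhou (2010).

## 1. Setting and results

### 1.1 Model

We observe independent variables $Y_i\sim P_{f(i/n)}$, $1\le i\le n$, where $f$ takes values in $[a,b]$ and $P_\mu$ has mean $\mu$ and variance $V(\mu)$. We assume:

**(A)** The laws $P_\mu$, $a<\mu<b$, belong to the interior of a nondegenerate natural exponential family. The function $V$ is Lipschitz on $[a,b]$, and $\sup_{\mu\in[a,b]}E_\mu e^{c|Y|}<\infty$ for some $c>0$.

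This holds for every natural exponential family when $[a,b]$ is interior to its mean space, which is the setting of Brown, Cai and Zhou. It also allows Poisson means in $[0,b]$ and Bernoulli means in $[0,1]$.

Let $\phi_{j_0k},\psi_{jk}$ ($j\ge j_0$, $0\le k<2^j$) be a periodized orthonormal wavelet basis. The generators are $C^1$ and compactly supported, and $\psi$ has $r\ge1$ vanishing moments. Write $f_{jk}=\langle f,\psi_{jk}\rangle$. For $\alpha>0$, $0<p,q\le\infty$ and $\iota\in\{0,1\}$, put
$$|f|_*=\Big\|\big(2^{j(\alpha+1/2-1/p)}\|f_{j\cdot}\|_p\big)_{j\ge j_0}\Big\|_q,\qquad \|f\|_*=\iota\,\big\|(\langle f,\phi_{j_0k}\rangle)_k\big\|_{p\vee1}+|f|_*,$$
$$F=\{f\text{ continuous and 1-periodic}:\ a\le f\le b,\ \|f\|_*\le M\},$$
$$R_n(F)=\inf_{\tilde f}\sup_{f\in F}E_f\|\tilde f-f\|_2^2 .$$
For $\iota=1$ and $p\ge1$, $F$ is the class of Brown, Cai and Zhou.

We assume that $F$ contains a nonconstant function. Its integral $\mu_0$, regarded as a constant function, then satisfies
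$$a<\mu_0<b,\qquad \|\mu_0\|_*<M. \tag{1}$$
Indeed, each scaling coefficient of $\mu_0$ is the average of the scaling coefficients of that function.

For $t_0\in(0,1)$, let $H^\beta(M,t_0,\delta)$ consist of the functions $f:[0,1]\to[a,b]$ for which some polynomial $P$ of degree less than $\beta$ satisfies
$$|f(t)-P(t)|\le M|t-t_0|^\beta\qquad(|t-t_0|<\delta).$$
By Taylor's theorem, this contains their local Hölder class.

### 1.2 Best previous results

**Exponential families over Besov balls.** Brown, Cai and Zhou (2010) obtain the adaptive rate $n^{-2\alpha/(2\alpha+1)}$ for $p\ge2$. For $1\le p<2$ they lose a factor $(\log n)^{(2-p)/(p(2\alpha+1))}$. They require
$$\tfrac32\Big(\alpha-\frac1p\Big)>\frac{2\alpha}{2\alpha+1}\quad\text{for quadratic }V,\qquad \alpha-\frac1p>\frac{2\alpha}{2\alpha+1}\quad\text{in general}.$$
Their pointwise results require $\beta>1/6$ and $\beta>1/2$, respectively. Cai and Zhou (2010) refine the method for general families by reducing the bias of the inverse transformation. Kolaczyk and Nowak (2005) and Chen (2024) give Hellinger rates up to logarithms.

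Adaptive rates in other non-Gaussian regression models, in some cases without logarithms, appear in Chesneau and Lecué (2006) and Liautaud, Gaillard and Wintenberger (2026). All these results concern rates, not exact constants.

**Exact constants.** Efromovich (1996) and Efromovich and Pinsker (1996) obtain Pinsker-type constants over Sobolev classes in general and heteroscedastic regression. Over Besov balls with Gaussian noise, Donoho and Johnstone (1998) developed the exact minimax theory, and Zhang (2005) attained the minimax risk adaptively.

For additive non-Gaussian noise, Neumann and Spokoiny (1995) and Averkamp and Houdré (2005) show that nonadaptive soft thresholding does as well as it does under Gaussian noise. The asymptotic equivalence of Grama and Nussbaum (1998) concerns the variance-stabilized function and needs Hölder smoothness above $1/2$.

**Simultaneous global and pointwise adaptation.** The Gaussian benchmark is the BlockJS estimator of Cai (1999). Its global guarantee has no sharp constant and has the logarithmic loss above for $p<2$.

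### 1.3 Main theorem

For a law $\pi$, let $\operatorname{mmse}(\pi,v)$ be the Bayes squared-error risk for estimating $\Theta\sim\pi$ from $\Theta+\sqrt v Z$, where $Z$ is an independent standard normal variable.

Let $J$ be the largest integer with $2^J\le n/\log^4n$. A *block* at level $j$ is a set of indices $\{i2^s,\dots,(i+1)2^s-1\}\subset\{0,\dots,2^j-1\}$. A *group* is a block of size $2^{\lceil j/2\rceil}$.

Put $\theta_{jk}=\sqrt n f_{jk}$. For a set $Q$ of indices at level $j$, let $\pi_Q$ be the empirical law of $(\theta_{jk})_{k\in Q}$. For a group $Q$, set $t_Q=2^{-j}\min Q$ and $v_Q=V(f(t_Q))$. Define
$$\mathcal B_n(f)=\sum_{j=j_0}^J\ \sum_{\text{groups }Q}|Q|\operatorname{mmse}(\pi_Q,v_Q).$$

**Theorem.** The estimator $\hat f$ of Section 2 depends only on the data and the wavelet basis. For every family satisfying (A) and every class $F$ as above, the following hold.

**(i) Exact adaptation.** If
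$$\alpha>1/p,\qquad\text{or}\qquad \alpha=1/p\ \text{ and }\ q\le1, \tag{C}$$
then
$$\sup_{f\in F}E_f\|\hat f-f\|_2^2\ \sim\ R_n(F)\ \sim\ \frac1n\sup_{f\in F}\mathcal B_n(f)\ \asymp\ n^{-2\alpha/(2\alpha+1)},$$
where $\sim$ means that the ratio tends to 1.

**(ii) The range is maximal.** If (C) fails, then $\inf_nR_n(F)>0$.

**(iii) Pointwise adaptation.** For all $0<\beta\le r$, $t_0\in(0,1)$ and $M,\delta>0$,
$$\sup_{f\in H^\beta(M,t_0,\delta)}E_f\big(\hat f(t_0)-f(t_0)\big)^2=O\Big((\log n/n)^{2\beta/(2\beta+1)}\Big).$$

The logarithm in (iii) is unavoidable for adaptive estimators; see Section 8. When only the detail coefficients are constrained, the constant in (i) has a familiar form.

**Corollary.** Let $\iota=0$, assume (C), and put $V^*=\max_{[a,b]}V$. Then $R_n(F)$ is asymptotic to the minimax risk over $\{|f|_*\le M\}$ in the Gaussian sequence model $f_{jk}+\sqrt{V^*/n}\,Z_{jk}$, $j\ge j_0$.

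**What is new.** The theorem removes the logarithmic loss and the extra smoothness conditions of Brown, Cai and Zhou. It identifies the minimax constant on their classes, where the noise level depends on the unknown function, and attains it without knowing the family. To my knowledge, attaining (i) and (iii) with one estimator is new even for Gaussian noise. The results are asymptotic, and no claim is made about performance at moderate $n$.

The construction builds on compound estimation (Robbins 1951; Zhang 2005), unbiased risk estimation with a sparsity test (Stein 1981; Donoho and Johnstone 1995), and block thresholding (Cai 1999). The additional ingredient is a deletion rule acting at many block sizes at once.

## 2. The estimator

Take $n$ large and set $m=\lceil\sqrt{\log\log n}\,\rceil$.

**Coefficients and variances.** For $\ell\le\lfloor n/2\rfloor$, let $I_\ell=((2\ell-2)/n,2\ell/n]$, extending the last cell to 1. Let $\tilde Y$ be the step function equal to $(Y_{2\ell-1}+Y_{2\ell})/2$ on $I_\ell$. For $j_0\le j\le J$, set
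$$w_{jk\ell}=\frac{\sqrt n}{2}\int_{I_\ell}\psi_{jk},$$
$$x_{jk}=\sum_\ell w_{jk\ell}(Y_{2\ell-1}+Y_{2\ell}),\qquad \hat v_{jk}=\sum_\ell w_{jk\ell}^2(Y_{2\ell-1}-Y_{2\ell})^2 .$$
Thus $x_{jk}=\sqrt n\langle\tilde Y,\psi_{jk}\rangle$.

**Choice of a scalar rule.** Let $\mathbb G=m^{-1}\mathbb Z\cap[-m,m]$. Extend each map $\mathbb G\to\mathbb G$ by linear interpolation, and by constants outside $[-m,m]$. Then convolve it with the uniform density on $[-1/m,1/m]$. The resulting finite class $\mathcal G$ satisfies
$$|\mathcal G|\le(2m^2+1)^{2m^2+1}=n^{o(1)},\qquad |g|\le m,\qquad |g'|\le m^2,\qquad \operatorname{Lip}(g')\le2m^3. \tag{2}$$
In each group $Q$, choose $\hat g_Q\in\mathcal G$ to minimize
$$S_Q(g)=\sum_{k\in Q}\big[g(x_{jk})^2+2\hat v_{jk}\,g'(x_{jk})\big].$$

**Multiscale deletion.** Call a block $B$ *quiet* if
$$T_B:=\sum_{k\in B}(x_{jk}^2-\hat v_{jk})\le|B|^{3/4}.$$
Put $\hat\lambda_{jk}=8\sqrt{(1+\hat v_{jk})\log n}$. The index $(j,k)$ is *deleted* if, for some integer $s\in[m,j]$, the block of size $2^s$ containing $k$ is quiet and
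$$|x_{jk}|\le\min(s,\hat\lambda_{jk}).$$
Otherwise it is *retained*.

Set $\hat\theta_{jk}=0$ for deleted indices, and $\hat\theta_{jk}=x_{jk}+\hat g_Q(x_{jk})$ for retained $k\in Q$. Finally,
$$\hat f=\sum_k\langle\tilde Y,\phi_{j_0k}\rangle\phi_{j_0k}+n^{-1/2}\sum_{j=j_0}^J\sum_k\hat\theta_{jk}\psi_{jk}.$$

The tolerance $|B|^{3/4}$ is large compared with the null fluctuation $|B|^{1/2}$, so pure noise is removed. It is small compared with $|B|$, so the discarded signal will not affect the constant.

## 3. Noise estimates

Constants $c,C$ may depend on the family, the basis and the parameters of the class. They do not depend on $n$ or $f$. All $o(\cdot)$ terms are uniform in $f$, and $n$ is taken sufficiently large. We often omit the index $j$. This section uses only $a\le f\le b$.

Write $\bar\theta_k=Ex_k$, $z_k=x_k-\bar\theta_k$ and $\sigma_k^2=Ez_k^2$. A sum and a difference of two independent variables have the same variance, so
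$$E\hat v_k=\sigma_k^2+d_k,\qquad d_k=\sum_\ell w_{k\ell}^2\Big(f\big(\tfrac{2\ell-1}n\big)-f\big(\tfrac{2\ell}n\big)\Big)^2\ge0 .$$
Compact support and $C^1$ regularity give
$$\max_\ell|w_{k\ell}|\le C\sqrt{2^j/n}\le C\log^{-2}n,\qquad 2\sum_\ell w_{k\ell}^2=1+O(2^j/n). \tag{3}$$
In particular, every fixed moment of $z_k$ and of $\hat v_k$ is uniformly bounded.

At each level, the indices split into boundedly many classes within which the pairs $(x_k,\hat v_k)$ use disjoint observations. Hence, for centered functions $X_k$ of $(x_k,\hat v_k)$ and $\nu\ge2$, the Marcinkiewicz–Zygmund and Minkowski inequalities give
$$\Big\|\sum_kX_k\Big\|_{L^\nu}\le C_\nu\Big(\sum_k\|X_k\|_{L^\nu}^2\Big)^{1/2}. \tag{4}$$

For $|t|\le\log n$, expanding the cumulant generating function and using (3) gives
$$\log Ee^{tz_k}\le \tfrac12t^2\sigma_k^2+C|t|^3\log^{-2}n\le\tfrac12t^2(\sigma_k^2+\tfrac12).$$
Chernoff's bound for $y\le\frac12\log n$, and monotonicity for larger $y$, yield
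$$P(|z_k|>y)\le2e^{-y^2/(2\sigma_k^2+1)}+n^{-8}\qquad(y\ge0). \tag{5}$$

For independent nonnegative $X_\ell$, one has $P(\sum X_\ell\le E\sum X_\ell-y)\le\exp(-y^2/(2\sum EX_\ell^2))$. Thus $P(\hat v_k<\sigma_k^2-\frac12)\le e^{-c\log^4n}$. Combining this with (5) at $y=4\sqrt{(\sigma_k^2+\frac12)\log n}$ gives
$$P(|z_k|>\hat\lambda_k/2)\le Cn^{-8}. \tag{6}$$

**Lemma 1.** Let $B$ be a block of size $L=2^s$ with $m\le s\le j$. Put $e_B=\sum_{k\in B}\bar\theta_k^2$ and $d_B=\sum_{k\in B}d_k$.

(a) If $e_B\le1$, then for every $k\in B$ and every $\nu>0$,
$$P(k\text{ is retained})\le C_\nu L^{-\nu}+Cn^{-8}.$$

(b) If $e_B\ge2(L^{3/4}+d_B)$, then $P(B\text{ is quiet})\le C/L$.

*Proof.* We have $ET_B=e_B-d_B$, and (4) gives
$$\|T_B-ET_B\|_{L^\nu}\le C_\nu(L+e_B)^{1/2}.$$
In case (a), retention implies $T_B>L^{3/4}$, or $|z_k|>s-1$, or $|z_k|>\hat\lambda_k/2$. Bound these events by Markov's inequality with a high moment, by (5), and by (6), respectively.

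In case (b), quietness requires $|T_B-ET_B|\ge e_B/2$. Since $(L+e_B)^{1/2}/e_B\le CL^{-1/4}$, the fourth moment suffices. ∎

## 4. Consequences of smoothness

In Sections 4–6, assume (C) and let $f\in F$. Set
$$N=n^{1/(2\alpha+1)},\qquad u=u(j)=j-\log_2N,\qquad \gamma=\min(\alpha,\tfrac12),\qquad \rho=\min(p,2).$$

**Lemma 2.** We have $\|f_{j\cdot}\|_2\le M2^{-j\gamma}$ and
$$\Omega(h):=\Big\|\sup_{|y|\le h}|f(\cdot+y)-f|\Big\|_2\le Ch^\gamma .$$

*Proof.* Put $\alpha'=\alpha-(1/p-1/2)_+$. Then $\alpha'\ge\gamma$ by (C), and comparison of $\ell_p$ norms gives $\|f_{j\cdot}\|_2\le M2^{-j\alpha'}$.

We may assume $h\le1$. Condition (C) also gives
$$\sum_{2^j>1/h}2^{j/2}\|f_{j\cdot}\|_p\le Ch^{\alpha-1/p}. \tag{7}$$
So the wavelet series converges uniformly, and we can bound $\Omega$ level by level.

The scaling part contributes $O(h)$. A level with $2^jh\le1$ contributes at most $Ch2^j\|f_{j\cdot}\|_2$, by the derivative bound and bounded overlap of supports. These terms sum to $O(h^\gamma)$.

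For $2^jh>1$, divide the circle into $\lceil1/h\rceil$ equal arcs. On each arc, the supremum for level $j$ is at most $C2^{j/2}$ times the largest $|f_{jk}|$ among wavelets whose support is within distance $h$ of the arc. Each $k$ occurs for boundedly many arcs. By Hölder's inequality, the level contributes at most
$$Ch^{\min(1/2,1/p)}\,2^{j/2}\|f_{j\cdot}\|_p.$$
By (7), these terms sum to $O(h^{\alpha'})$. ∎

We record three consequences.

*Discretization.* We have $\|E\tilde Y-f\|_2\le\Omega(3/n)$. Also $\sum_kd_{jk}\le C2^j\Omega(3/n)^2$, by (3) and bounded overlap. Since $1-2\gamma<1/(2\alpha+1)$, Bessel's inequality and Lemma 2 give
$$\Gamma_n:=\sum_{j\le J}\sum_k\big[(\bar\theta_{jk}-\theta_{jk})^2+d_{jk}\big]+\sum_{j>J}\sum_k\theta_{jk}^2\le Cn^{1-2\gamma}\log^4n\le CNn^{-c}. \tag{8}$$

*Sparsity.* The entry of $|f|_*$ at level $j$ equals
$$2^{u(\alpha+1/2)}\Big(2^{-j}\sum_k|\theta_{jk}|^p\Big)^{1/p}, \tag{9}$$
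with the usual interpretation for $p=\infty$. Hence
$$\sum_k|\theta_{jk}|^\rho\le CN2^{-u(\rho(\alpha+1/2)-1)},\qquad\text{where }\rho(\alpha+\tfrac12)>1. \tag{10}$$
It follows that, for some $\kappa\in(0,1]$,
$$U_j:=\sum_k\min(\bar\theta_{jk}^2,1)\le CN2^{-\kappa|u|}\qquad(j\le J). \tag{11}$$
For $u\le0$, use $U_j\le2^j$. For $u>0$, use (8), (10), the bound $2^u\le n$, and $\min(\bar\theta^2,1)\le2|\theta|^\rho+2(\bar\theta-\theta)^2$.

*Local constancy of the variance.* Fix $C_1$ so that all cells meeting the supports of the wavelets in a group $Q$ lie within $C_12^{-j/2}$ of $t_Q$. Let $\omega_Q$ be the supremum of $|f(t)-f(t_Q)|$ over that neighborhood. By (3) and Lemma 2,
$$|\sigma_k^2-v_Q|\le C(\omega_Q+2^j/n)\quad(k\in Q),\qquad \sum_Q|Q|\,\omega_Q\le C2^j\Omega(C2^{-j/2})\le C2^{j(1-\gamma/2)}. \tag{12}$$

## 5. The upper bound

For $K,A\ge1$, let $Q^A=\{k\in Q:|\theta_{jk}|\le A\}$ and
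$$\mathcal B_n^{K,A}(f)=\sum_{|u|\le K}\sum_Q|Q^A|\operatorname{mmse}(\pi_{Q^A},v_Q),$$
with empty sets contributing zero. The quantity $|Q|\operatorname{mmse}(\pi_Q,v)$ is the least total risk on $Q$ of a single scalar rule. It decreases when indices are removed, so $\mathcal B_n^{K,A}\le\mathcal B_n$. Also $\mathcal B_n^{K,A}\le C2^KN$.

**Proposition 3.** For every $\epsilon>0$ there are $K,A$ such that, for all large $n$ and all $f\in F$,
$$nE_f\|\hat f-f\|_2^2\le\mathcal B_n^{K,A}(f)+\epsilon N,\qquad \mathcal B_n(f)\le\mathcal B_n^{K,A}(f)+\epsilon N.$$

*Proof.* We bound the two terms in
$$(\hat\theta_k-\bar\theta_k)^2=\bar\theta_k^2\,1_{\{\text{deleted}\}}+(z_k+\hat g_Q(x_k))^2\,1_{\{\text{retained}\}}. \tag{13}$$

**Step 1: deletion costs $o(N)$.** Fix $j$ and $s$, and consider deletions caused by blocks of size $2^s$.

If $|\bar\theta_k|>2s$, such a deletion requires $|z_k|>|\bar\theta_k|/2$, which has probability at most $C\bar\theta_k^{-4}$. There are at most $U_j$ such indices, so their total cost is at most $Cs^{-2}U_j$.

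The other indices satisfy $\bar\theta_k^2\le4s^2\min(\bar\theta_k^2,1)$. Those in blocks covered by Lemma 1(b) therefore cost at most $Cs^22^{-s}U_j$. Every remaining block has $e_B<2\cdot2^{3s/4}+2d_B$, and there are at most $2^{j-s}$ of them. The total cost for $(j,s)$ is thus at most
$$Cs^{-2}U_j+\min\big(4s^2U_j,\ 2^{1+j-s/4}\big)+2\sum_kd_{jk}.$$
Bound the minimum by the geometric mean with weights $1-\kappa/4$ and $\kappa/4$. By (11), it is at most $CNs^22^{-\kappa s/16}2^{-\kappa|u|/2}$. Summing over $j$ and $m\le s\le j$ gives
$$CN\sum_{s\ge m}\big(s^{-2}+s^22^{-\kappa s/16}\big)+2J\Gamma_n=o(N).$$

**Step 2: retained coefficients at distant levels cost $o(N)$.** Let $W=2m/\kappa$. By Cauchy–Schwarz, the second term of (13) has expectation at most $Cm^2P(k\text{ is retained})^{1/2}$. The levels $u<-W$ therefore cost at most $Cm^22^{-W}N=o(N)$.

For $u>W$, take $s=\lceil\kappa u/2\rceil\in[m,j]$. A block of size $2^s$ with $e_B>1$ contributes at least 1 to $U_j$. Such blocks therefore contain at most $2^sU_j\le CN2^{-\kappa u/2}$ indices. By Lemma 1(a), every other index is retained with probability at most $C2^{-4u}$. These levels cost at most
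$$Cm^2N\sum_{u>W}\big(2^{-\kappa u/2}+2^{-u}\big)\le Cm^22^{-m}N=o(N).$$

**Step 3: selecting the rule costs $o(N)$.** For $|u|\le W$, drop the indicator of retention in (13). Put
$$\mathcal L_Q(g)=\sum_{k\in Q}(z_k+g(x_k))^2,\qquad \Delta_Q(g)=\sum_{k\in Q}\big[z_kg(x_k)-\hat v_kg'(x_k)\big].$$
Then $\mathcal L_Q(g)=\sum_{k\in Q} z_k^2+S_Q(g)+2\Delta_Q(g)$. By the definition of $\hat g_Q$,
$$E\mathcal L_Q(\hat g_Q)\le\min_{g\in\mathcal G}E\mathcal L_Q(g)+4E\max_{g\in\mathcal G}|\Delta_Q(g)|.$$

Write $z_k=\sum_\ell\xi_\ell$, with one independent centered summand per pair of observations. Taylor expansion around $x_k-\xi_\ell$, which is independent of $\xi_\ell$, gives
$$E\xi_\ell g(x_k)=E\xi_\ell^2\;Eg'(x_k-\xi_\ell)+O(m^3E|\xi_\ell|^3).$$
Replacing $x_k-\xi_\ell$ by $x_k$ on the right makes an error of the same order. Summing over $\ell$ and using (3),
$$|Ez_kg(x_k)-\sigma_k^2Eg'(x_k)|\le Cm^3\sqrt{2^j/n}.$$
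Also $E|\hat v_k-\sigma_k^2|\le C\sqrt{2^j/n}+d_k$. These two bounds control $E\Delta_Q(g)$. Bounding the maximum of the centered variables by their sum and applying (4), we get
$$E\max_g|\Delta_Q(g)|\le Cm^3\Big(|Q|\sqrt{2^j/n}+\sum_{k\in Q}d_k+|\mathcal G|\,|Q|^{1/2}\Big).$$
There are $O(m)$ levels here, each with $2^j=Nn^{o(1)}$. By (2) and (8), the sum over all their groups is at most
$$n^{o(1)}\big(N^{3/2}n^{-1/2}+\Gamma_n+N^{3/4}\big)=o(N).$$
It remains to exhibit a good deterministic $g\in\mathcal G$ for each group.

**Step 4: the levels $K<|u|\le W$.** For $u<-K$, use $g=0$, at total cost $C2^{-K}N$.

For $K<u\le W$, use a threshold growing with $u$, as in Delyon and Juditsky (1996). Put $\lambda=\lceil u^{2/3}\rceil+2$, which is at most $m$ for large $n$. Let $g\in\mathcal G$ be the smoothing of $-x$ clipped to $[-\lambda,\lambda]$. Then $|g|\le\lambda$, and $g(x)=-x$ for $|x|\le\lambda-1$.

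If $|\bar\theta_k|>1$, the risk is at most $C\lambda^2$. Otherwise, by (5), it is at most
$$\bar\theta_k^2+C\lambda^2P(|z_k|>\lambda-2)^{1/2}\le\bar\theta_k^2+C\lambda^22^{-2u}.$$
By (11), the level costs at most $C(1+u)^22^{-\kappa u}N$. Thus this step costs $\epsilon_KN$ in total, where $\epsilon_K\to0$ as $K\to\infty$.

**Step 5: the levels $|u|\le K$.** Fix $D\ge1$. We define a function $G_Q$ for each group. If $Q^A$ is empty or $v_Q<D^{-2}$, let $G_Q=0$. Otherwise let $\Theta\sim\pi_{Q^A}$ and $X=\Theta+\sqrt{v_Q}Z$, and put
$$G^*(x)=E[\Theta\mid X=x]-x.$$
Let $G_Q$ be $G^*$ clipped to $[-D,D]$.

Since $G^*(X)=-E[\sqrt{v_Q}Z\mid X]$, we have $EG^*(X)^4\le3v_Q^2$. Clipping therefore raises the Bayes risk by $E(G_Q-G^*)^2(X)\le3v_Q^2/D^2$.

Define the Gaussian risks
$$\varrho_k=E\big(\sqrt{v_Q}Z+G_Q(\theta_k+\sqrt{v_Q}Z)\big)^2\qquad(k\in Q).$$
Each is at most $CD^2$. By (10), at most $C_KA^{-\rho}N$ indices at these levels have $|\theta_k|>A$. Hence
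$$\sum_{|u|\le K}\sum_k\varrho_k\le\mathcal B_n^{K,A}(f)+C_KN\big(D^{-2}+D^2A^{-\rho}\big). \tag{14}$$

We now transfer this bound to the actual noise. Since $(G^*)'(x)=\operatorname{Var}(\Theta\mid X=x)/v_Q-1$, the Lipschitz constant of $G_Q$ is at most $1+A^2D^2$. Also $G_Q$ is constant on each side of $[-A-D,A+D]$. Interpolation, rounding and smoothing therefore give $g_Q\in\mathcal G$ with $\|g_Q-G_Q\|_\infty\le C_{A,D}/m$.

Each $z_k$ can be coupled to $\sigma_kZ$ with $L^2$ error tending to zero uniformly. To see this, take any sequence along which $\sigma_k^2$ converges. Lyapunov's theorem and (3) give a normal limit, trivially so if the limiting variance is zero. Second moments also converge, which gives convergence in quadratic Wasserstein distance.

Using this coupling and (12),
$$\big|E(z_k+g_Q(x_k))^2-\varrho_k\big|\le C_{A,D}\big(o(1)+\omega_Q^{1/2}+|\bar\theta_k-\theta_k|\big).$$
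By Cauchy–Schwarz, (8) and (12), these errors sum to $o(N)$.

**Conclusion.** Steps 1–5 give
$$\sum_{j\le J}\sum_kE(\hat\theta_{jk}-\bar\theta_{jk})^2\le\mathcal B_n^{K,A}(f)+N\big[\epsilon_K+C_K(D^{-2}+D^2A^{-\rho})+o(1)\big].$$
Choose $K$, then $D$, then $A$ large. By (8) and the triangle inequality, replacing $\bar\theta$ by $\theta$ and adding the levels above $J$ costs $o(N)$. The scaling coefficients cost $O(1)+n\Omega(3/n)^2=o(N)$. This proves the first assertion.

For the second, bound each Bayes risk in $\mathcal B_n$ by the Gaussian risk of a particular rule. Use (14) for $|u|\le K$. For $|u|>K$, use the rules of Step 4, with $\theta$ in place of $\bar\theta$ and Gaussian noise. The restriction $u\le W$ is now unnecessary, since the rules need not lie in $\mathcal G$. ∎

## 6. The matching lower bound

The function $\operatorname{mmse}(\pi,v)$ is jointly continuous for laws $\pi$ on $[-A,A]$, with the weak topology, and $0\le v\le V^*$. For $v>0$ this follows by dominated convergence, and at $v=0$ from $\operatorname{mmse}\le v$. By compactness, it is uniformly continuous.

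The next lemma is a form of local asymptotic normality.

**Lemma 4.** Fix $A$, a compact set $I\subset(a,b)$ and a sequence $\epsilon_n\to0$. Let $\Theta\sim\pi$ be supported on $[-A,A]$. Given $\Theta=t$, observe independent $Y_i\sim P_{\mu_i+t\zeta_i}$, where, for some $\mu\in I$,
$$\max_i|\mu_i-\mu|\le\epsilon_n,\qquad\max_i|\zeta_i|\le\epsilon_n,\qquad\Big|\sum_i\zeta_i^2-1\Big|\le\epsilon_n.$$
Then the Bayes risk for $\Theta$ is at least $\operatorname{mmse}(\pi,V(\mu))-o(1)$, uniformly over these choices.

*Proof.* By compactness, it suffices to consider sequences along which $\pi$ and $\mu$ converge. Let $v$ be the limit of $V(\mu)$. Let $\eta(\mu)$ be the natural parameter, so that $\eta'=1/V$. The likelihood ratio relative to $t=0$ satisfies
$$\log\Lambda(t)=\sum_i\big(\eta(\mu_i+t\zeta_i)-\eta(\mu_i)\big)(Y_i-\mu_i)-\sum_i\mathrm{KL}(P_{\mu_i},P_{\mu_i+t\zeta_i}).$$
The second sum tends to $t^2/(2v)$ uniformly on $[-A,A]$.

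The coefficient in the first sum is $t\zeta_i/V(\mu_i)+r_i(t)$, where $r_i(0)=0$ and $|r_i'|\le C\zeta_i^2$. The remainder is negligible uniformly in $t$, because
$$E_0\sup_{|t|\le A}\Big|\sum_ir_i(t)(Y_i-\mu_i)\Big|\le\int_{-A}^AE_0\Big|\sum_ir_i'(t)(Y_i-\mu_i)\Big|\,dt\le C\Big(\sum_i\zeta_i^4\Big)^{1/2}\to0.$$
By Lyapunov's theorem, $\Lambda$ therefore converges in law in $C[-A,A]$ to $\exp(tZ/\sqrt v-t^2/(2v))$. This is the likelihood ratio of the $N(t,v)$ model.

The Bayes risk equals
$$E_0\min_{|y|\le A}\int(y-t)^2\Lambda(t)\,\pi(dt).$$
The minimum is a nonnegative continuous function of $(\Lambda,\pi)$. Fatou's lemma and continuity of $\operatorname{mmse}$ finish the proof. ∎

**Proposition 5.** For fixed $K$ and $A$,
$$\sup_{f\in F}\mathcal B_n^{K,A}(f)\le nR_n(F)+o(N).$$

*Proof.* As in Pinsker (1980), we use a product prior that concentrates on the class. Here the prior resamples the coefficients of a given $f$ within groups, which leaves its variance profile almost unchanged.

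Fix $f\in F$ and $\tau\in(0,1)$, and put $f^\tau=(1-\tau)f+\tau\mu_0$. By (1), $f^\tau$ takes values in a compact subset of $(a,b)$ independent of $f$, and
$$\|f^\tau\|_*\le M-\tau(M-\|\mu_0\|_*). \tag{15}$$
Let $\mathcal I$ be the union of the sets $Q^A$ at levels $|u|\le K$. For $k\in Q^A$, draw $\Theta_{jk}$ independently from $\pi_Q^\tau$, the image of $\pi_{Q^A}$ under multiplication by $1-\tau$. Define
$$f^\Theta=f^\tau+n^{-1/2}\sum_{(j,k)\in\mathcal I}\big(\Theta_{jk}-(1-\tau)\theta_{jk}\big)\psi_{jk}.$$
For every realization, $\|f^\Theta-f^\tau\|_\infty\le C_{K,A}\sqrt{N/n}\to0$. So $f^\Theta$ stays in a fixed compact subset of $(a,b)$.

At most $2K+1$ of the entries (9) differ between $f^\tau$ and $f^\Theta$. For $p=\infty$, none increases. For $p<\infty$, the average of the $p$th powers at level $j$ has mean equal to its value for $f^\tau$, and variance at most $A^{2p}2^{-j}$. Each entry therefore changes by $o_P(1)$. The $\ell_q$ quasi-norm is uniformly continuous on bounded sets, so (15) gives $P(f^\Theta\in F)\to1$, uniformly in $f$.

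Given any estimator $\tilde f$, let $\tilde\theta_{jk}$ be $\sqrt n\langle\tilde f,\psi_{jk}\rangle$ clipped to $[-A,A]$. By Bessel's inequality,
$$n\sup_{f'\in F}E_{f'}\|\tilde f-f'\|_2^2\ge\sum_{\mathcal I}E(\tilde\theta_{jk}-\Theta_{jk})^2-4A^2|\mathcal I|\,P(f^\Theta\notin F).$$
The last term is $o(N)$.

To bound a summand, reveal all the other $\Theta$'s. This can only lower the Bayes risk, and it leaves the prior of $\Theta_{jk}$ unchanged. The relevant observations then have means $\mu_i+\Theta_{jk}\zeta_i$, where
$$\zeta_i=n^{-1/2}\psi_{jk}(i/n),\qquad |\mu_i-f^\tau(t_Q)|\le\omega_Q+o(1).$$
Here $\max_i|\zeta_i|\to0$ and $\sum_i\zeta_i^2\to1$. By (12), the groups with $\omega_Q>2^{-j\gamma/4}$ contain $o(N)$ indices. Lemma 4 applies to all the others, and gives
$$nR_n(F)\ge\sum_{|u|\le K}\sum_Q|Q^A|\operatorname{mmse}\big(\pi_Q^\tau,V(f^\tau(t_Q))\big)-o(N).$$
By uniform continuity of $\operatorname{mmse}$, this sum differs from $\mathcal B_n^{K,A}(f)$ by $N$ times a quantity that tends to zero with $\tau$, uniformly in $n$ and $f$. Let $n\to\infty$ and then $\tau\to0$. ∎

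**Proof of Theorem (i).** Propositions 3 and 5 give
$$nR_n(F)\le n\sup_FE_f\|\hat f-f\|_2^2\le\sup_F\mathcal B_n+o(N)\le nR_n(F)+o(N),$$
and all these quantities are $O(N)$. It remains to show $nR_n(F)\ge cN$.

Take $j=\lfloor\log_2N\rfloor$, $\epsilon=\min(1,M-\|\mu_0\|_*)$ and
$$f=\mu_0+\epsilon n^{-1/2}\sum_k(-1)^k\psi_{jk}.$$
By (9), $f\in F$ for large $n$. At this level, every $\pi_Q$ is uniform on $\{\pm\epsilon\}$, and $v_Q\to V(\mu_0)>0$. Thus $\mathcal B_n^{1,1}(f)\ge cN$, and Proposition 5 applies. ∎

**Proof of the Corollary.** We use a theorem of Zhang (2005, equation (3.11) and Theorem 7.3), which extends Donoho and Johnstone (1998). For $\alpha+1/2>1/p$, it states that $n$ times the Gaussian minimax risk is asymptotic to
$$\mathcal S_n=\sup_{|f|_*\le M}\sum_j2^j\operatorname{mmse}(\pi_j,V^*),$$
where $\pi_j$ is the empirical law of $(\theta_{jk})_k$. Omitting the finitely many levels below $j_0$ changes both sides by $O(1)$.

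The Bayes risk increases with the variance, and allowing a separate rule in each group lowers it. Hence $\sup_F\mathcal B_n\le\mathcal S_n$.

Conversely, take coefficients admissible in $\mathcal S_n$. The last paragraph of the proof of Proposition 3, with whole levels as groups, shows that restricting to $|u|\le K$ and $|\theta_{jk}|\le A$ loses at most $\epsilon N$. Add only these wavelet terms to a constant $\mu\in(a,b)$ with $V(\mu)$ close to $V^*$. The resulting function is within $o(1)$ of $\mu$ in supremum norm, and lies in $F$ for large $n$.

The proof of Proposition 5 now applies with whole levels as groups, since the group size was used there only to control oscillation. Letting $n\to\infty$, then $V(\mu)\to V^*$, and then $\epsilon\to0$ gives $nR_n(F)\ge\mathcal S_n-o(N)$. ∎

## 7. Proof of Theorem (ii)

There is $c_0>0$ such that, for every $t$, infinitely many levels $j$ satisfy $\max_k|\psi_{jk}(t)|\ge c_02^{j/2}$. To see this, compute the diagonal of the projection kernel at level $l$ in two bases:
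$$\sum_k\phi_{lk}(t)^2=\sum_k\phi_{j_0k}(t)^2+\sum_{j_0\le j<l}\sum_k\psi_{jk}(t)^2.$$
The left side is at least $c2^l$, because $\sum_k\phi_{lk}(t)=2^{l/2}$ has boundedly many nonzero terms. If the claim failed at $t$, the right side would be at most $O(1)+Cc_0^22^l$. This is impossible for small $c_0$.

Fix $n$. For each design point $t_i=i/n$, choose a set $\Psi_i$ of $L$ such wavelets. Take all $nL$ levels distinct and at least $j_1$, and set
$$\chi=\sum_{i=1}^n\frac1L\sum_{\psi_{jk}\in\Psi_i}\frac{\psi_{jk}}{\psi_{jk}(t_i)}.$$
For large $j_1$, the supports belonging to different design points are disjoint and arbitrarily short. Hence $\chi(t_i)=1$, $\|\chi\|_\infty\le C$ and $\|\chi\|_2\le1/2$. The scaling coefficients of $\chi$ vanish, and
$$|\chi|_*\le c_0^{-1}L^{-1}(nL)^{1/q}\,2^{-j_1(1/p-\alpha)}.$$
When (C) fails, we can make this at most 1. Take $j_1$ large if $\alpha<1/p$, and take $L$ large if $\alpha=1/p$ and $q>1$.

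By (1), both $\mu_0+\epsilon$ and $\mu_0+\epsilon\chi$ then lie in $F$, for some $\epsilon>0$ independent of $n$. They generate the same distribution of the data and are at $L^2$ distance at least $\epsilon/2$. Therefore $R_n(F)\ge\epsilon^2/16$. ∎

## 8. Proof of Theorem (iii)

Let $f\in H^\beta(M,t_0,\delta)$. We may assume $\delta<\min(t_0,1-t_0)$. Now set $N=n^{1/(2\beta+1)}$ and $u=j-\log_2N$.

Since $f$ is bounded, the polynomial $P$ has bounded coefficients. Thus, for $1/n\le h\le\delta/2$,
$$|E\tilde Y(t)-P(t)|\le C(h^\beta+1/n)\qquad(|t-t_0|\le h).$$
If $\psi_{jk}$ is supported within distance $h$ of $t_0$, its vanishing moments give
$$|\bar\theta_{jk}|\le C\sqrt n\,2^{-j/2}(h^\beta+1/n). \tag{16}$$
For $h>\delta/2$, the same bound follows from boundedness of $f$.

The projection kernel at level $J+1$ reproduces constants, has bounded $L^1$ norm and has support of width $O(2^{-J})$. So the projection of $E\tilde Y$, evaluated at $t_0$, differs from $f(t_0)$ by $O(2^{-J\min(\beta,1)})=o(\sqrt{N/n})$. The noise in the scaling coefficients contributes $O(n^{-1/2})$ in $L^2$.

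Call $k$ *active* if $\psi_{jk}(t_0)\ne0$. Each level has boundedly many active indices, so Minkowski's inequality gives
$$\|\hat f(t_0)-f(t_0)\|_{L^2}\le C\sqrt{N/n}\,\Big(1+\sum_{j\le J}2^{u/2}\max_{k\text{ active}}\|\hat\theta_{jk}-\bar\theta_{jk}\|_{L^2}\Big). \tag{17}$$

*Deleted coefficients.* Deletion implies $|\bar\theta_k|\le\hat\lambda_k+|z_k|$. Using (16) with $h=C2^{-j}$, an active index therefore satisfies
$$\|\bar\theta_k1_{\{\text{deleted}\}}\|_{L^2}\le C\min\big(\sqrt{\log n},\,2^{-u(\beta+1/2)}\big)+C(n2^j)^{-1/2}.$$
Split the sum in (17) at $2^u=(\log n)^{-1/(2\beta+1)}$. The minimum contributes $O((\log n)^{\beta/(2\beta+1)})$, and the last term contributes $o(1)$.

*Retained coefficients.* On retention, the error is at most $|z_k|+m$. The levels $u<2m$ thus contribute $O(m2^m)$ to the sum in (17).

For $u\ge2m$, consider the block $B$ of size $2^s$, with $s=\lfloor u/2\rfloor\ge m$, that contains an active index. Its wavelets are supported within $C2^{s-j}\le C/N$ of $t_0$. By (16),
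$$e_B\le C2^{s-j}nN^{-2\beta}=C2^{s-u}\le C2^{-m}\le1.$$
Lemma 1(a) bounds the probability of retention by $C2^{-4u}$. By Hölder's inequality,
$$\|(|z_k|+m)1_{\{\text{retained}\}}\|_{L^2}\le Cm2^{-u}.$$
These levels contribute $O(m)$.

Finally, $m2^m=(\log n)^{o(1)}$. Hence (17) is at most
$$C\sqrt{N/n}\,(\log n)^{\beta/(2\beta+1)}=C(\log n/n)^{\beta/(2\beta+1)}.\qquad∎$$

**The logarithm is necessary.** The argument of Lepski (1990) and Brown and Low (1996) applies here. Suppose that an estimator $\tilde f$ has pointwise risk $O(n^{-2\beta/(2\beta+1)-\epsilon})$ at a constant $\mu\in(a,b)$, for some $\epsilon>0$. Adaptation to any higher smoothness requires this.

Add to $\mu$ a smooth bump at $t_0$, of width $h=(\tau\log n/n)^{1/(2\beta+1)}$ and height $ch^\beta$. For small $c$, the resulting function $f_1$ lies in $H^\beta(M,t_0,\delta)$. The likelihood ratio has second moment at most $\exp(Cnh^{2\beta+1})=n^{C\tau}$. If $C\tau<\epsilon$, Cauchy–Schwarz gives $|E_{f_1}\tilde f(t_0)-\mu|=o(h^\beta)$. The squared bias at $f_1$ is then at least a constant times $(\log n/n)^{2\beta/(2\beta+1)}$.
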